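\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title{Exponential speed-up from replica cluster moves\\ in diluted spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replica cluster moves have been observed to accelerate parallel tempering in diluted spin glasses. We prove that the gain can be exponential in the number $N$ of sites. In the three-dimensional site-diluted Edwards-Anderson model with strongly disordered couplings, J\"org's algorithm has a polynomial relaxation time at every site occupation and on both sides of the spin glass transition, while parallel tempering needs time $e^{cN}$ for any temperature ladder. With Gaussian couplings below the percolation threshold the algorithm remains polynomial at temperatures where parallel tempering needs time $e^{c\sqrt N}$. Finally, we show that in an all-cluster update Wolff-type clusters are never worse than Houdayer's, for any sample and any observable, and that they can be exponentially better.
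\end{abstract}

\section{Introduction}

Most of what is known about short-range spin glasses in equilibrium comes from Monte Carlo simulations, whose reach is set by the time needed to thermalize a sample. The standard tool is parallel tempering (PT) \cite{HN}. The cluster algorithms for ferromagnets \cite{SW87,Wolff} lose their power in the presence of frustration, but clusters can still be built from the overlap of two replicas \cite{SW86,RMC}.

Houdayer combined such moves with PT and found a large gain in two dimensions \cite{Houdayer}. J\"org introduced a variant with Wolff-type clusters and reported that these replica cluster (RC) algorithms stay efficient in diluted three-dimensional models which order at a non-zero temperature \cite{Jorg}. His data put RC ahead of PT, and the Wolff-type clusters ahead of Houdayer's, and he asked whether this success is accidental. The method was later applied to undiluted lattices \cite{ZOK}. Chilin et al.\ \cite{Chilin}, who update all Houdayer clusters at once, gain a factor of about 64 over Ref.~\cite{ZOK}, while other benchmarks find little gain in three dimensions \cite{Pei}. All of these are measurements at fixed sizes. Rigorous work has dealt with PT without cluster moves \cite{WSHrapid,WSHtorpid,LeeShen,Rudzis} or with the geometry of the clusters \cite{MNS,PeiBlue}. We know of no earlier proof that RC moves change the scaling of the relaxation time.

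In this paper we prove that they can reduce it from exponential to polynomial. We consider the site-diluted Edwards-Anderson model
\begin{equation}
H=-\sum_{\langle ij\rangle}J_{ij}\,\epsilon_i\epsilon_j\,\sigma_i\sigma_j ,\qquad \sigma_i=\pm1,
\label{eq:H}
\end{equation}
on a periodic cubic lattice of $N=L^3$ sites. Each site is occupied ($\epsilon_i=1$) independently with probability $p$, and $p_c\approx0.31$ is the site percolation threshold. The couplings are either standard Gaussians, as in Ref.~\cite{Jorg}, or strongly disordered in the sense of Refs.~\cite{NS,CMB}:
\begin{equation}
J_e=\pm e^{\lambda U_e},\qquad T=1/\beta=e^{\lambda t},\qquad \lambda=N^3 .
\label{eq:strong}
\end{equation}
Here the signs are random, the $U_e$ are independent and uniform on $[0,1]$, and $t$ is the temperature on the natural scale of the model. For $p>p_c$ this second model has a spin glass transition at some $t_c\in(0,1)$.

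We obtain an exponential separation between RC and PT for the couplings \eqref{eq:strong} at every $p$, including in the ordered phase. For Gaussian couplings we obtain a stretched-exponential separation at $p<p_c$ and low temperature. We also prove that the Wolff-type all-cluster update dominates the one used in Ref.~\cite{Chilin} on every sample. We do not prove a polynomial bound for Gaussian couplings at $p>p_c$.

In the following we define the algorithms, show how cluster moves carry an excitation to infinite temperature while every replica stays near its own temperature, and describe an obstruction for PT. We then derive the bounds and discuss what remains open.

\section{Algorithms and their limitations}

In this section the couplings are arbitrary. Let $G$ be the graph of occupied sites and non-zero couplings, let $n\ge2$ be its number of sites, and put $W=\sum_e|J_e|$. For a configuration $x$ and a bond $e=ij$ let $s_e(x)=\operatorname{sign}(J_e)x_ix_j$. The bond is \emph{satisfied} if $s_e=1$. For a set $A$ of sites, $x^A$ is $x$ flipped on $A$, $\partial A$ is the set of bonds with exactly one end in $A$, and
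\[
h(A)=\sum_{e\in\partial A}|J_e| .
\]

A \emph{ladder} is a sequence of inverse temperatures $\beta_0<\dots<\beta_K=\beta$, with Gibbs measures $\mu_k$. Each level $k$ holds two replicas, which form two chains along the ladder. The target $\pi$ is the product of all their Gibbs measures. There are three kinds of moves.
\begin{itemize}
\item[(L)] A Metropolis flip of one spin in one replica.
\item[(S)] A Metropolis exchange of two replicas at adjacent levels of the same chain.
\item[(C)] A cluster move on the two replicas $x,y$ at level $k$. Each bond satisfied in both is opened with probability $1-e^{-4\beta_k|J_e|}$, and clusters of open bonds are flipped in both replicas.
\end{itemize}
The clusters in (C) are the \emph{Wolff-type} clusters of Ref.~\cite{Jorg}. The overlap $q_i=x_iy_i$ is constant on each of them, and we use clusters of both signs, as is allowed in zero field. \emph{Houdayer's} clusters are obtained by opening every bond with $q_i=q_j$. In the single-cluster form of (C), the cluster of a given seed site is flipped. In the all-cluster form, each cluster is flipped with probability $1/2$. Our results hold for both forms unless stated otherwise.

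Every move (for each spin, each exchange, and each seed or all-cluster update) is attempted at rate one, so that time is counted in sweeps. The process is reversible. With $r$ its transition rates, its Dirichlet form and relaxation time are
\[
\cE(f)=\tfrac12\sum_{\omega,\omega'}\pi(\omega)\,r(\omega,\omega')\,[f(\omega')-f(\omega)]^2,\qquad
\tau=\sup_f\frac{\Var_\pi f}{\cE(f)} .
\]
We write $\tau_{\rm PT}$ if only (L) and (S) are used, and $\tau_{\rm W}$ or $\tau_{\rm H}$ if (C) is added with Wolff-type or Houdayer clusters. All upper bounds refer to the ladder
\begin{equation}
\beta_0=0,\qquad \beta_1W\le\tfrac13,\qquad \beta_{k+1}=(1+1/n)\beta_k\quad(k\ge1),
\label{eq:ladder}
\end{equation}
which reaches $\beta$ with $K=O(n\ln(2+\beta W))$. We set $\beta_{-1}=0$.

\subsection*{Pair flips and the ladder}

A \emph{pair flip} at level $j$ flips a set $A$ in both replicas of that level. The set may depend on the state, but only through their overlap $q$. As $q$ is unchanged, a pair flip is an involution $\theta$. Put
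\begin{equation}
\gamma(\omega)=\pi(\omega)\prod_{e\in\partial A\ \text{satisfied in both}}e^{-4\beta_j|J_e|}.
\label{eq:gamma}
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\mathcal C_j$ be the contribution to $\cE$ of the Wolff-type moves at level $j$. Then
\[
\sum_\omega\gamma(\omega)[f(\theta\omega)-f(\omega)]^2\le 2n\,\mathcal C_j(f).
\]
If $q_i\ne q_{i'}$ on every bond $ii'\in\partial A$, then $\gamma=\pi$ and the bound also holds for Houdayer's clusters.
\end{lemma}

\begin{proof}
Consider the joint law of the spins and the open bonds \cite{RMC}. A closed bond contributes the weight $e^{-2\beta_j|J_e|}$ if $s_e(x)=s_e(y)$ and $1$ otherwise, which depends only on $q$. Hence cluster flips preserve the joint law. The same holds for Houdayer's clusters, which are determined by $q$.

The left side is the expectation of $[f(\theta\omega)-f(\omega)]^2$ on the event that no bond of $\partial A$ is open. This event is invariant under cluster flips, and on it $A$ is a union of at most $n$ clusters. For the single-cluster form, flip these one at a time, each from its first site in a fixed order. Every partial flip preserves the joint law, so the Cauchy-Schwarz inequality gives the bound $n\cdot2\mathcal C_j$. For the all-cluster form, $\mathcal C_j$ is the mean variance of $f$ on an orbit of the cluster flips. Both $\omega$ and $\theta\omega$ are uniform on this orbit, which gives the bound $4\mathcal C_j\le2n\,\mathcal C_j$.
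\end{proof}

\begin{lemma}\label{lem:ladder}
Consider any system with at most $2^m$ states, $m\le n$, whose energies $E$ lie in $[0,2W]$ and have minimum $0$. On the ladder \eqref{eq:ladder} let $R_j=\mu_j/\mu_{j+1}$ and $X_j=\sum_x\mu_j(x)R_j(x)$. Then
\[
R_j\ge\tfrac12,\qquad \mu_j\ge2^{-m}\mu_k\ \ (j\le k),\qquad 1\le X_j\le4,\qquad \prod_jX_j\le2\cdot4^m .
\]
\end{lemma}

\begin{proof}
The function $\phi(\beta)=\ln\sum_xe^{-\beta E(x)}$ is convex and non-increasing, with $|\phi'|\le2W$. For $\beta\ge0$ we have $0\le\phi\le m\ln2$. Moreover $\beta|\phi'(\beta)|\le n\ln2$, because the entropy equals $\beta|\phi'|+\phi$.

For $j\le k$ we have $\mu_j/\mu_k\ge e^{\phi(\beta_k)-\phi(\beta_j)}$, which gives the second bound. The first follows as well, since $\phi(\beta_j)-\phi(\beta_{j+1})$ is at most $(\beta_j/n)|\phi'(\beta_j)|\le\ln2$ for $j\ge1$, and at most $2W\beta_1<\ln2$ for $j=0$.

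Next, $X_j\ge1$ by the Cauchy-Schwarz inequality. With $\beta'=2\beta_j-\beta_{j+1}$,
\[
\ln X_j=\phi(\beta')-2\phi(\beta_j)+\phi(\beta_{j+1})\le\phi(\beta')-\phi(\beta_j).
\]
Thus $X_0\le2$. For $j\ge1$ we have $\beta'=(1-1/n)\beta_j$, so that $\ln X_j\le(\beta_j/n)|\phi'(\beta')|\le\ln4$. Also $\beta'\ge\beta_{j-2}$, because $(1-1/n)(1+1/n)^2\ge1$. Hence $\ln X_j\le\phi(\beta_{j-2})-\phi(\beta_j)$, and the sum over $j\ge1$ is at most $2\phi(0)\le2m\ln2$.
\end{proof}

\subsection*{The relay}

Fix one replica $x$, at level $k$, and freeze all other replicas at levels $\ge k$. Let $b$ denote the replicas at the warmer levels $j<k$, let $\nu$ be their equilibrium law, and put
\[
g(x)=\sum_b\nu(b)f(x,b).
\]
Let $\cE'$ be the Dirichlet form, with respect to $\mu_k\otimes\nu$, of the moves that involve no frozen replica. Its average over the frozen replicas is at most $\cE$.

Now average $f$ over the replicas one at a time, from warm to cold. This writes $\Var_\pi f$ as a sum of $2(K+1)$ conditional variances. By convexity each is at most the mean of the corresponding $\Var_{\mu_k}g$. Therefore
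\begin{equation}
\Var_{\mu_k}g\le\Gamma\,\cE'(f)\ \text{ in all cases}\quad\Longrightarrow\quad\tau\le2(K+1)\Gamma .
\label{eq:reduce}
\end{equation}

We bound $\Var_{\mu_k}g$ with the following sequence of steps, which we call a \emph{relay}. Put $z_k=x$. For $j<k$ let $w_j$ be the replica at level $j$ in the same chain as $z_{j+1}$, and let $z_j$ be the other one. For $j=k-1,\dots,0$, \emph{round $j$} has three steps:
\begin{enumerate}
\item exchange $z_{j+1}$ with $w_j$;
\item make a prescribed pair flip at level $j$, which now holds $z_{j+1}$ and $z_j$;
\item exchange the two positions of step 1 again.
\end{enumerate}
After the last round, flip a prescribed set of spins of $z_0$ one by one. A round acts like the cluster move between different temperatures of Ref.~\cite{SW86}, or like a crossover in evolutionary Monte Carlo \cite{LW}, but it is composed of the moves already present.

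A relay has at most $\ell=3K+n$ steps, and each is a bijection of the states $(x,b)$. For a relay started from $(x,b)$, let $\gamma_\alpha(x,b)$ be the \emph{conductance} of step $\alpha$. For an exchange or a single flip this is the smaller of the probabilities of the states before and after the step. For a pair flip it is \eqref{eq:gamma}. All probabilities are now taken under $\mu_k\otimes\nu$. Let $\tilde g(x)$ be the $\nu$-average over $b$ of the value of $f$ at the end of the relay.

\begin{lemma}\label{lem:relay}
Let $a(x)>0$ and put $r_\alpha(x,b)=a(x)\nu(b)/\gamma_\alpha(x,b)$. If $\sum_b\nu(b)r_\alpha(x,b)\le\Lambda$ for all $x$ and $\alpha$, then
\[
\sum_xa(x)[g(x)-\tilde g(x)]^2\le2n\ell\Lambda\,\cE'(f).
\]
\end{lemma}

\begin{proof}
Let $\nabla_\alpha$ be the change of $f$ in step $\alpha$. By the Cauchy-Schwarz inequality,
\[
a(x)\Big[\sum_b\nu(b)\nabla_\alpha\Big]^2\le\Lambda\sum_b\gamma_\alpha\nabla_\alpha^2 .
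\]
A second application, to the sum over steps, bounds the left side of the lemma by $\ell\Lambda\sum_\alpha\sum_{x,b}\gamma_\alpha\nabla_\alpha^2$. The steps are bijections, so each inner sum can be taken over the state just before the step. For an exchange or a single flip it equals twice the contribution of that move to $\cE'$. For a pair flip it is bounded by Lemma~\ref{lem:pair}. Each exchange move occurs at most twice and every other move at most once, so the double sum is at most $2n\,\cE'(f)$.
\end{proof}

This is a path argument of the kind used for PT in Refs.~\cite{WSHrapid,LeeShen}. Here, however, no replica is displaced by more than one level, and the cost of a path is averaged over $b$ rather than maximized.

Pair flips conserve the overlap, so it is not obvious that they help to flip a droplet in a single replica. The next lemma shows that they do, on every sample, at a cost that depends only on the boundary of the droplet and not on its size or on barriers inside it.

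\begin{lemma}\label{lem:droplet}
For any set $A$ let $a(x)=\min\{\mu_k(x),\,\mu_k(x^A)e^{-2\beta_{k-1}h(A)}\}$. With Wolff-type clusters,
\[
\sum_xa(x)[g(x)-g(x^A)]^2\le20\,n\ell\,\cE'(f).
\]
\end{lemma}

\begin{proof}
Use the set $A$ in every round and in the final flips. Each $z_j$ with $j<k$ is flipped twice, so the relay ends in $(x^A,b)$ and $\tilde g(x)=g(x^A)$. Take this final state as reference. Let $\rho=\mu_k(x^A)\nu(b)$ be its probability, and let $z_j$ now denote the reference values, with $z_k=x^A$. Put $h=h(A)$.

The initial state has probability $\mu_k(x)\nu(b)\ge a(x)\nu(b)$. After round $j$ the state differs from the reference only in that $z_j$ is flipped on $A$, so its probability is at least $\rho e^{-2\beta_jh}\ge a(x)\nu(b)$. The final flips take place at $\beta_0=0$ and do not change the probability.

In the two intermediate states of round $j$, level $j$ holds $(z_{j+1}^A,z_j)$ or $(z_{j+1},z_j^A)$, and $w_j$ is at level $j+1$. Since $\mu_j(z_{j+1})\ge\mu_{j+1}(z_{j+1})/2$, both states have probability at least
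\begin{equation}
\frac{\rho\,e^{-2\beta_jh}}{2R_j(w_j)} .
\label{eq:mid}
\end{equation}
The same bound holds for the conductance of the pair flip. To see this, compare its factor for a bond $e\in\partial A$ with the Boltzmann factor of $(z_{j+1},z_j)$, and put $\kappa=\beta_j|J_e|$. The ratio is $e^{-2\kappa}$ if $e$ is satisfied in $z_{j+1}$. It is $e^{2\kappa}e^{-4\kappa}$ if $e$ is satisfied only in $z_j$, and $e^{2\kappa}$ if it is satisfied in neither. In each case it is at least $e^{-2\kappa}$.

Hence $r_\alpha\le2\max\{1,R_j(w_j)\}$ in round $j$, and $r_\alpha\le1$ in the final flips. The $\nu$-average is at most $2(1+X_j)\le10$, and Lemma~\ref{lem:relay} applies with $\Lambda=10$.
\end{proof}

\subsection*{The limitation of parallel tempering}

PT can only move replicas as a whole, so it cannot make many independent choices one at a time. The following bound is an instance of the persistence obstruction of Ref.~\cite{WSHtorpid}.

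\begin{lemma}\label{lem:slow}
Suppose that $G$ contains disjoint paths $P_0,\dots,P_M$ of four sites each, such that:
\begin{itemize}
\item the two outer bonds of each path have $|J|\ge J_{\rm out}$;
\item the middle bond of $P_0$ has $|J|\le1/\beta$;
\item the other middle bonds have $J_{\min}\le|J|\le J_{\max}$, where $Me^{-2\beta J_{\min}}\le1/2$;
\item all remaining bonds that touch the paths have total weight $\sum|J|\le1/\beta$.
\end{itemize}
Then for every ladder with $\beta_0\ge0$ and $\beta_K=\beta$, and an absolute constant $c>0$,
\[
(K+1)\,\tau_{\rm PT}\ge\frac{c}{M+1}\exp\big(\min\{M/4,\;J_{\rm out}/J_{\max}\}\big).
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of configurations that satisfy all $M+1$ middle bonds, and let $f$ be the number of replicas in $S$. Exchanges do not change $f$.

Deleting the bonds in the last item changes each Gibbs probability by a factor between $e^{-2}$ and $e^2$. After the deletion the bonds on the paths are satisfied independently, with probabilities $1/(1+e^{-2\beta_k|J|})$. At level $K$ the set $S$ then has probability between $1/4$ and $1/(1+e^{-2})$. Hence $\Var_\pi f$ is bounded below by an absolute constant.

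A single flip changes $f$ only at one of the $2(M+1)$ inner sites of the paths. Of the two configurations it connects, one violates the adjacent outer bond and one lies in $S$. The contribution to $\cE(f)$ of one site in one replica at level $k$ is thus at most
\[
e^2\min\big\{e^{-2\beta_kJ_{\rm out}},\ (1+e^{-2\beta_kJ_{\max}})^{-M}\big\}.
\]
If $2\beta_kJ_{\max}\ge1$, the first entry is at most $e^{-J_{\rm out}/J_{\max}}$. Otherwise the second is at most $e^{-M/4}$. Summing over sites and replicas gives the claim.
\end{proof}

\section{Results and Conclusions}

We first compare RC with PT. A sweep costs at least $K+1$ operations and at most polynomially many in $K$ and $N$, so the following bounds carry over to computer time.

\begin{theorem}\label{thm:main}
For the model \eqref{eq:H} the following hold with probability tending to one as $L\to\infty$, with constants $C,c>0$ independent of $L$. The lower bounds hold for every ladder.
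\begin{itemize}
\item[(a)] For the strongly disordered couplings \eqref{eq:strong}, any $0<p\le1$ and any $0<t<1$,
\[
\tau_{\rm W}\le CN^{10},\qquad (K+1)\,\tau_{\rm PT}\ge e^{cN}.
\]
\item[(b)] For Gaussian couplings, $0<p<p_c$ and all $\beta$,
\[
\tau_{\rm W},\ \tau_{\rm H}\le N^C\ln^2(2+\beta).
\]
If $\beta=N^\zeta$ with $0<\zeta<1$, then $(K+1)\,\tau_{\rm PT}\ge\exp\big(c\min\{\sqrt N,\ \beta/\ln N\}\big)$.
\end{itemize}
\end{theorem}

The upper bounds come from two statements about general graphs. For the first, let $F$ consist of a rooted spanning tree in each component of $G$. For $e\in F$ let $A_e$ be the set of sites that $e$ separates from the root. We call the couplings \emph{dominated} if $F$ can be chosen so that
\begin{equation}
h(A_e)-|J_e|\le\frac{|J_e|}{2n+1}\qquad\text{for all }e\in F .
\label{eq:dom}
\end{equation}

\begin{proposition}\label{prop:dom}
For dominated couplings on any graph and at any temperature, $\tau_{\rm W}\le200\,n^2(K+n)^2$.
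\end{proposition}

\begin{proof}
Describe $x$ by $n$ binary variables: the $s_e$ for $e\in F$, and the root spins. Flipping $A_e$ reverses $s_e$ alone, and flipping a whole component reverses its root spin alone. Fix $e\in F$ and put $J=|J_e|$ and $\delta=h(A_e)-J$. Given the other variables, $s_e$ has weight proportional to $e^{\beta_k\eta s_e}$, with an effective field $\eta\in[J-\delta,J+\delta]$.

We have $u\,\mathrm{sech}^2u\le1/2$ for $u\ge0$, and $J-\delta\ge2n\delta$ by \eqref{eq:dom}. So the conditional probability of $s_e=1$ varies with the other variables by at most
\[
\beta_k\delta\,\mathrm{sech}^2\big(\beta_k(J-\delta)\big)\le\frac{\delta}{2(J-\delta)}\le\frac1{4n}.
\]
The root spins are independent of everything else. By path coupling, one step of the heat-bath chain on these $n$ variables contracts the Hamming distance by a factor at most $1-3/(4n)$. Its spectral gap is therefore at least $3/(4n)$ \cite[Theorems 13.1 and 14.6]{LP}. That is,
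\begin{equation}
\Var_{\mu_k}g\le\tfrac43\sum_{v}\EE\Var_vg ,
\label{eq:poinc}
\end{equation}
where $\Var_v$ is the variance in the variable $v$ given all the others.

Take $v=s_e$ and $A=A_e$. Condition \eqref{eq:dom} says that $(1+1/n)(J-\delta)\ge J+\delta$, so $\beta_k\eta\ge\beta_{k-1}h(A)$. If $s_e(x)=-1$, then $\mu_k(x)=\mu_k(x^A)e^{-2\beta_k\eta}$, and hence $a(x)=\mu_k(x)$ in Lemma~\ref{lem:droplet}. It follows that
\[
\EE\Var_vg\le\sum_{x:\,s_e(x)=-1}\mu_k(x)[g(x)-g(x^A)]^2\le20\,n\ell\,\cE'(f).
\]
For a root spin the same bound holds, with $A$ its component and $h(A)=0$. By \eqref{eq:poinc} we may take $\Gamma=27n^2\ell$ in \eqref{eq:reduce}. Finally $(K+1)\ell\le3(K+n)^2$.
\end{proof}

For the second statement, recall that a \emph{block} of $G$ is a maximal connected subgraph without a cut vertex. Every bond lies in exactly one block.

\begin{proposition}\label{prop:block}
If every block of $G$ has at most $m$ sites, $1\le m\le n$, then for arbitrary couplings and at any temperature
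\[
\tau_{\rm W},\ \tau_{\rm H}\le400\cdot8^m\,n^2(K+n)^2 .
\]
\end{proposition}

\begin{proof}
Choose a root in each component. For a block $B$ containing a bond, let $o$ be its site nearest to the root, and put $v_B=(x_ix_o)_{i\in B}$. The $v_B$ and the root spins are coordinates for $x$, and there are at most $n$ of them. They are independent under $\mu_k$, since the energy is a sum over blocks. Hence $\Var_{\mu_k}g\le\sum_v\EE\Var_vg$, summed over these coordinates.

For $D\subset B\setminus\{o\}$, let $\hat D$ consist of the sites that can be reached from $D$ without using bonds of $B$. Flipping $\hat D$ reverses the entries of $v_B$ in $D$ and changes no other coordinate. With $D=\{i\in B:q_i\ne q_o\}$, the pair flip of $\hat D$ interchanges the coordinates $v_B$ of the two replicas. The overlap differs across every bond of $\partial\hat D$, so the last statement of Lemma~\ref{lem:pair} applies. In the same way, two root spins are interchanged by flipping their component if $q=-1$ at the root.

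Fix one coordinate. Write $x=(v,u)$ and $z_j=(v_j,u_j)$, where $u$ and $u_j$ collect the other coordinates and $u_k=u$. Run the relay with this interchange in every round. It carries $v$ to level $0$ and moves each $v_j$ to level $j+1$. For the final flips use $\hat D$, with $D$ a uniformly random subset of $B\setminus\{o\}$. For a root spin, flip the component with probability $1/2$ instead. These flips make $v$ uniform, so the average of $\tilde g$ over the random choice depends on $u$ only. By convexity,
\[
\EE\Var_vg\le\max_D\sum_x\mu_k(x)[g(x)-\tilde g(x)]^2 .
\]

We apply Lemma~\ref{lem:relay} with $a=\mu_k$. In each state of the rounds, $v$ is at some level $\le k$, and each $v_i$ is at level $i$ or $i+1$. The set $I$ of those at level $i+1$ depends only on the step. In the two intermediate states of round $j$, in addition, $u_{j+1}$ is at level $j$ and $w_j$ is at level $j+1$. Everything else is in its original place.

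Apply Lemma~\ref{lem:ladder} to the systems $v$ and $u$ separately, and let $R^v_i$ be the ratios for $v$. The initial probability divided by the current one is at most
\[
2^m\cdot2R_j(w_j)\prod_{i\in I}R^v_i(v_i)
\]
in the intermediate states of round $j$. In the other states, including those of the final flips, the factor $2R_j(w_j)$ is absent. The replicas $w_j$ and $z_i$ are independent under $\nu$, so the average of this bound is at most $2^m\cdot2\cdot4\cdot2\cdot4^m=16\cdot8^m$. The inverse conductance of a step is at most the sum of the inverse probabilities of its two states. Thus $\Lambda=32\cdot8^m$, and \eqref{eq:reduce} holds with $\Gamma=64\cdot8^mn^2\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bounds, place a number of order $N$ of disjoint $6\times3\times3$ boxes in the lattice. Each has a central path of four sites and contains all bonds touching that path. Different boxes are independent.

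(a) There are at most $3N$ bonds. Put $d=\lambda^{-1}\ln[3N(2N+1)]$. The probability that two of the $U_e$ are closer than $d$ is at most $9N^2d\to0$. If none are, take for $F$ the spanning forest of maximal weight. Each $e\in F$ is the strongest bond of $\partial A_e$, and every other bond there is weaker by a factor of at least $3N(2N+1)$. So \eqref{eq:dom} holds. Since $\ln(2+\beta W)=O(\lambda)$, we have $K=O(N^4)$, and Proposition~\ref{prop:dom} gives the upper bound.

Now let $\delta=\min\{t,1-t\}/4$. With a probability that does not depend on $L$, the central path of a box is occupied, its outer bonds have $U\ge t+3\delta$, its middle bond has $t+\delta\le U\le t+2\delta$, and all other bonds touching it have $U\le t-\delta$. So there are $M\ge cN$ such boxes. Likewise there is a box of the same kind whose middle bond has $U\le t-\delta$, and it provides $P_0$. Lemma~\ref{lem:slow} applies with $\beta J_{\min}=J_{\rm out}/J_{\max}=e^{\lambda\delta}$, because $3Ne^{-\lambda\delta}\le1$ for large $L$.

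(b) For $p<p_c$ the size of a percolation cluster has an exponential tail \cite{Grimmett}, so all components have $O(\ln N)$ sites. Also $W\le N^2$ with probability tending to one. Proposition~\ref{prop:block} gives the upper bound.

For the lower bound put $\Delta=\max\{N^{-1/2},\beta^{-1}\ln N\}$. With probability of order $\Delta$, a box contains an isolated path whose outer bonds have $|J|\ge1$ and whose middle bond has $\Delta\le|J|\le2\Delta$. So there are $M\ge c\sqrt N$ such paths, and $Me^{-2\beta\Delta}\le1/N$. Since $N/\beta\to\infty$, there is also a path $P_0$ with middle bond at most $1/\beta$. Lemma~\ref{lem:slow} applies with $J_{\rm out}/J_{\max}=1/(2\Delta)$.
\end{proof}

A bound on the relaxation time also yields equilibration from scratch, if the levels are added one at a time. The bound $\tau$ in either proposition holds for every initial part of the ladder. Suppose that levels $0,\dots,k$ are in equilibrium, and store the pair at level $k$. Conditioning on this pair gives a law whose $\chi^2$ distance from equilibrium is at most $4^n$ on average. So after a time $\tau\ln(2^n/\varepsilon)$ the current state is independent of the stored pair, up to $\varepsilon$ in total variation. Insert the stored pair at level $k+1$. Up to that error, the resulting law has $\chi^2$ distance at most $X_k^2\le16$ from equilibrium, and a further time $\tau\ln(4/\varepsilon)$ brings it within $\varepsilon$. All levels are thus equilibrated up to $2K\varepsilon$ in time $O(K\tau(n+\ln(1/\varepsilon)))$.

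\subsection*{Wolff-type clusters against Houdayer's}

The first part of the next theorem is an ordering in the sense of Peskun \cite{Peskun}. It applies in particular to Gaussian couplings at $p=0.625$, where Ref.~\cite{Jorg} compared the two kinds of clusters numerically.

\begin{theorem}\label{thm:order}
In the all-cluster form, for every sample and every ladder, $\tau_{\rm W}\le\tau_{\rm H}$, and no observable has a larger integrated autocorrelation time with Wolff-type clusters than with Houdayer's. There are samples with $n$ sites for which $\tau_{\rm W}=O(n^4\ln^2n)$, while $(K+1)\,\tau_{\rm H}\ge e^{cn}$ for every ladder.
\end{theorem}

\begin{proof}
Let $P_{\rm W}$ and $P_{\rm H}$ be the two updates at one level, as operators on $L^2(\pi)$. Then $P_{\rm H}$ is an orthogonal projection and $P_{\rm W}$ is a self-adjoint contraction. Houdayer's clusters are determined by $q$ and are unions of Wolff-type clusters. Flipping them after a Wolff-type update therefore leaves the law of the outcome unchanged. So $P_{\rm W}P_{\rm H}=P_{\rm W}$, and by taking adjoints $P_{\rm H}P_{\rm W}=P_{\rm W}$. Hence
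\[
\langle f,P_{\rm W}f\rangle=\langle P_{\rm H}f,P_{\rm W}P_{\rm H}f\rangle\le\|P_{\rm H}f\|^2=\langle f,P_{\rm H}f\rangle ,
\]
which gives $\cE_{\rm W}\ge\cE_{\rm H}$. This orders the relaxation times. It also orders the time integrals of the autocovariance of any $f$, which equal $\sup_\psi[2\operatorname{Cov}_\pi(f,\psi)-\cE(\psi)]$.

For the example, take the complete graph on $n=4(M+1)$ sites, split into paths $P_0,\dots,P_M$, and let $\beta=n$. The outer bonds have strength $n$. The middle bonds have strength $1$, except that of $P_0$, which has strength $1/n$. All remaining bonds receive the strengths $n^{-5},n^{-10},n^{-15},\dots$ in any order. The spanning tree of maximal weight contains the paths and satisfies \eqref{eq:dom}. As $K=O(n\ln n)$, Proposition~\ref{prop:dom} gives the bound on $\tau_{\rm W}$.

On the complete graph Houdayer's clusters are just $\{q=1\}$ and $\{q=-1\}$. Flipping them can only interchange the two replicas and reverse their global signs. This leaves the function $f$ in the proof of Lemma~\ref{lem:slow} unchanged, so that lemma bounds $\tau_{\rm H}$ as well.
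\end{proof}

\subsection*{The transition}

Finally, we check that Theorem~\ref{thm:main}(a) covers an ordered phase, using the known relation of the strongly disordered model to percolation \cite{NS,JR}. Fix $t\in(0,1)$. With probability tending to one, no $U_e$ lies within $N^{-2}$ of $t$. Every bond is then either strong, $\beta|J_e|\ge e^N$, or weak, $\beta|J_e|\le e^{-N}$.

Deleting the weak bonds changes all Gibbs probabilities by a factor $1+o(1)$, and it makes spins in different clusters of strong bonds uncorrelated. Two spins in the same cluster are joined by a path of strong bonds of $F$. By \eqref{eq:dom}, each such bond is violated with probability at most $e^{-\beta|J_e|}$. Thus, uniformly in $i$ and $j$,
\[
\langle\sigma_i\sigma_j\rangle^2=\mathbf 1\{i\text{ and }j\text{ are joined by bonds with }U_e>t\}+o(1).
\]
Spin glass order therefore sets in at the threshold of mixed percolation with site density $p$ and bond density $1-t$. This process percolates if $p(1-t)>p_c$ \cite{Hammersley}, and by path counting it does not if $p(1-t)<1/5$. So $0<t_c<1$ for every $p>p_c$. This includes $p=0.625$, since $p_c<1/2$ \cite{CR}.

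\medskip
The advantage of RC algorithms over PT is thus more than a finite-size effect, and it can persist inside an ordered phase in three dimensions. It has a simple origin. Exchanges and cluster moves together carry a single excitation to infinite temperature, whereas PT has to carry a whole configuration there. A site percolation threshold of at least $1/2$, the criterion proposed in Ref.~\cite{Jorg}, is not necessary for this: Theorem~\ref{thm:main}(a) includes the undiluted cubic lattice, and Proposition~\ref{prop:dom} includes the complete graph.

The samples in Propositions~\ref{prop:dom} and~\ref{prop:block} could also be treated by special methods built on their spanning forest or their blocks. The RC algorithm is given neither. Our exponents are not optimized, and the couplings \eqref{eq:strong} become broader with the system size. For Gaussian couplings at $p>p_c$ only Lemma~\ref{lem:droplet} and the ordering in Theorem~\ref{thm:order} apply. Whether RC algorithms are polynomial there below $T_c$ remains open, as does a proof of the transition observed in Ref.~\cite{Jorg}.

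\end{document}
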